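\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bp}{\textsc{Bin Packing}}
\newcommand{\ubp}{\textsc{Unary Bin Packing}}
\newcommand{\sdm}{\textsc{Sparse 3-Dimensional Matching}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pick}{\operatorname{choice}}
\newcommand{\problembox}[3]{%
\begin{center}\fbox{\parbox{.93\textwidth}{#1\\[3pt]
\textbf{Input:} #2\\[3pt]\textbf{Task:} #3}}\end{center}}

\title{\bfseries Bin Packing with Few Item Sizes Needs\\ Doubly Exponential Time, Even in Unary}
\author{Claude}
\date{Autonomous unpublished manuscript}

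\begin{document}
\maketitle

\begin{abstract}
We study \bp\ parameterized by the number $d$ of different item sizes, in the usual encoding where the items are listed one by one. By a theorem of Goemans and Rothvoss, an instance $I$ can be solved in $2^{2^{O(d)}}\cdot|I|^{O(1)}$ time. Doubly exponential lower bounds were known only for the high-multiplicity encoding, in which a short input describes exponentially many items. For the usual encoding they leave room for a single-exponential algorithm, and even for a polynomial kernel.

We rule out both under the Exponential Time Hypothesis (ETH). Our main result is that \bp\ has no $2^{2^{o(d)}}\cdot|I|^{O(1)}$-time algorithm, even if all numbers in the input are written in unary. For binary sizes we exclude $2^{2^{o(d)}}\cdot|I|^{o(d)}$ time, so the exponent of the textbook dynamic program is optimal as well. We also determine the kernelization complexity of the problem. Under ETH, the best possible kernel size is $2^{\Theta(d)}$, and it is $2^{2^{\Theta(d)}}$ for kernels that may not increase $d$.
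\end{abstract}

\section{Introduction}

We determine how the complexity of the classical \bp\ problem depends on the number $d$ of different item sizes. Assuming the Exponential Time Hypothesis (ETH), fixed-parameter algorithms for the problem need time doubly exponential in $d$, and kernels need size exponential in $d$. Both bounds are tight, and both hold when the whole input is written in unary. We begin with the problem, with what is known about the parameter, and with the notions of kernelization that we use. After that we state our theorems and sketch their proofs.

\paragraph{The Bin Packing problem.}

\bp\ is among the oldest problems of combinatorial optimization. Its decision version reads as follows.

\problembox{\bp}
{A list of $n$ items with positive integer sizes $s_1,\ldots,s_n$, a capacity $B$, and a number $m\le n$ of bins.}
{Can the items be distributed over $m$ bins so that the sizes in every bin sum to at most $B$?}

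The numbers are written in binary, and $|I|$ denotes the length of an instance $I$. In \ubp\ they are written in unary. The same question asks whether $n$ jobs can be finished by time $B$ on $m$ identical machines, so it is also the decision version of $P||C_{\max}$.

\ubp\ is NP-complete~\cite{GJ79}. It is a common starting point for reductions to problems without numbers, because an item of unary size can be replaced by a path or a clique. Its dependence on the number of bins is well understood. Jansen, Kratsch, Marx and Schlotter~\cite{JKMS13} proved W[1]-hardness for the parameter $m$, and Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW26} recently gave tight ETH-based bounds.

\paragraph{Parameter \boldmath{$d$}.}

Let $d=|\{s_1,\ldots,s_n\}|$. Instances with small $d$ go back to the cutting stock problem of Gilmore and Gomory~\cite{GG61}, and they arise from rounding in approximation schemes~\cite{FL81}. The parameter is also a basic example of the ``number of numbers'' studied by Fellows, Gaspers and Rosamond~\cite{FGR12}.

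Two algorithms are relevant here. The first is a dynamic program over the at most $(n+1)^d$ sub-multisets of the items, which takes $n^{O(d)}\cdot|I|^{O(1)}$ time. The second is due to Goemans and Rothvoss~\cite{GR20}. It takes $(\lg\Delta)^{2^{O(d)}}$ time, where $\Delta$ bounds the capacity and the multiplicity of each size. Together with coefficient reduction, this solves \bp\ in $2^{2^{O(d)}}\cdot|I|^{O(1)}$ time (see \Cref{sec:kernel}). Goemans and Rothvoss asked whether the doubly exponential dependence on $d$ can be avoided.

Recent progress on this question concerns the \emph{high-multiplicity} encoding, which gives each size once, along with its multiplicity in binary. Kowalik et al.~\cite{KLMPS24} proved a doubly exponential lower bound for the more general integer cone problem. Jansen, Pirotton and Tutas~\cite{JPT25} showed that optimal packings may need $2^{\Omega(d)}$ differently filled bins. Jansen, Ohnesorge and Pirotton~\cite{JOP25} then proved that, under ETH, high-multiplicity instances of length $\ell$ cannot be solved in $\ell^{2^{o(d)}}$ time. On the positive side, Koana and Kumabe~\cite{KK26} showed that the problem is fixed-parameter tractable in this encoding too.

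The lower bound of~\cite{JOP25} does not transfer to \bp\ as defined above. Listing the items can make the input exponentially longer, so a factor $|I|^{O(1)}$ may already pay for an exhaustive search in the instance that one reduces from. We know of no earlier result that excludes a running time of $2^{d^{O(1)}}\cdot|I|^{O(1)}$ for \bp, let alone for \ubp.

\paragraph{Kernelization.}

Closely related is the question of how far an instance with few sizes can be shrunk by preprocessing.

\begin{definition}
A \emph{kernel} of size $f$ is a polynomial-time algorithm that maps each instance with parameter $d$ to an equivalent instance of the same problem of length at most $f(d)$. The kernel is \emph{proper} if the parameter of its output is at most $d$. A \emph{Turing kernel} of size $f$ is a polynomial-time algorithm that decides each instance with parameter $d$ using an oracle for instances of length at most $f(d)$.
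\end{definition}

Etscheid et al.~\cite{EKMR17} showed that \textsc{Subset Sum} has a kernel of size polynomial in the number of different input numbers. This gives a polynomial kernel for packing into two bins. A polynomial kernel for any number of bins would yield a running time of $2^{d^{O(1)}}+|I|^{O(1)}$. This leads to the question that we answer:
\begin{quote}
Does \bp, or at least \ubp, have a single-exponential algorithm or a polynomial kernel with respect to $d$?
\end{quote}

\subsection{Our results}

Our main theorem says that the doubly exponential running time is necessary under the most generous encoding.

\begin{theorem}\label{thm:main}
Assuming ETH, \ubp\ cannot be solved in $2^{2^{o(d)}}\cdot|I|^{O(1)}$ time.
\end{theorem}

The same construction, with other parameters, shows that allowing the degree of the polynomial to grow does not help much.

\begin{theorem}\label{thm:exponent}
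Assuming ETH,
\begin{itemize}
\item[(a)] \bp\ cannot be solved in $2^{2^{o(d)}}\cdot|I|^{o(d)}$ time, and
\item[(b)] \ubp\ cannot be solved in $2^{d^{O(1)}}\cdot|I|^{o(d/\lg d)}$ time.
\end{itemize}
\end{theorem}

\noindent Part~(a) matches the dynamic program and the algorithm of Goemans and Rothvoss at the same time. Finally, we obtain tight bounds on kernel sizes.

\begin{theorem}\label{thm:kernel}
Both \bp\ and \ubp\ have a kernel of size $2^{O(d)}$ and a proper kernel of size $2^{2^{O(d)}}$. Assuming ETH, neither problem has a kernel or a Turing kernel of size $2^{o(d)}$, and neither has a proper kernel of size $2^{2^{o(d)}}$.
\end{theorem}

In all instances that we construct, the sizes sum to exactly $mB$. Hence \Cref{thm:main,thm:exponent} hold equally for minimizing the largest load and for maximizing the smallest load on identical machines. Since \Cref{thm:main} is about unary sizes, it also applies to graph problems. For example, it holds for \textsc{Subgraph Isomorphism} between disjoint unions of paths, parameterized by the number of different path lengths.

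\subsection{Technical overview}

We reduce from \textsc{3-Dimensional Matching} with $N$ elements per class and $O(N)$ triples. The general plan is that of the high-multiplicity lower bounds~\cite{KLMPS24,JPT25,JOP25}. One writes an integer program with $O(\lg N)$ variables whose solutions describe the possible contents of a bin, and one turns each variable into an item size. In particular, we take from Jansen, Ohnesorge and Pirotton~\cite{JOP25} the idea of storing the source instance in large coefficients and letting the program decode them. In our case each bin selects one triple, and the supply of items forces every element to be selected once.

The difficulty is that the capacity must be at most $2^{\varepsilon N}$ for an arbitrarily small $\varepsilon>0$. When a program is merged into a single capacity constraint, the bit lengths of its constraints add up. So all constraints \emph{together} may use only $\varepsilon N$ bits. Yet the list of triples has $\Theta(N\lg N)$ bits, and recording which elements have been selected takes $N$ bits.

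We split each class into $D$ blocks of $L=N/D$ elements, and give each block its own item size. Selecting the element with offset $o$ in block $q$ means taking $2^o$ items of the size for block $q$. This keeps the number of items at $2^{O(L)}$. However, one constraint per block would again use $DL=N$ bits. We use three constraints for all $D$ blocks. They prescribe the number of items taken, the sum of their block indices, and the sum of the squares of these indices. The prescribed values force the variance to be zero, so all items come from the right block. This use of convexity goes back to Behrend~\cite{Beh46}; related arguments appear in~\cite{JKMS13}. The list of triples is cut into pages of at most $L$ bits, which are the coefficients of one constraint. Extracting a triple from a page and computing $2^o$ take $O(\lg N)$ further constraints, whose lengths essentially form geometric series. The whole program then has length $O(L)$.

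The kernel lower bounds follow from \Cref{thm:main}. The usual method of cross-composition~\cite{BJK14} is unlikely to give them. Every instance can be compressed to $(d+\lg n)^{O(1)}$ bits (see \Cref{sec:kernel}), so a cross-composition of an NP-hard problem into \bp\ with parameter $d$ would by itself imply $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\section{Preliminaries}

We write $\NN=\{0,1,2,\ldots\}$ and $\lg=\log_2$, and we let $0^0=1$. We use ETH in the form given by the sparsification lemma.

\begin{theorem}[\cite{IPZ01}]\label{thm:eth}
Assuming ETH, there is an $\varepsilon>0$ such that \textsc{3-SAT} on formulas with $k$ clauses cannot be solved in $O(2^{\varepsilon k})$ time.
\end{theorem}

We also need two elementary facts. The first lets us add powers of two without leaving room for carries.

\begin{lemma}\label{lem:powers}
If $2^L-1$ is a sum of $k$ powers of two, not necessarily distinct, then $k\ge L$. If $k=L$, then each of $2^0,\ldots,2^{L-1}$ occurs exactly once.
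\end{lemma}

\begin{proof}
While two terms are equal, replace them by their sum. Each step removes one term, and the process ends with the binary expansion of $2^L-1$, which has $L$ terms. So $k\ge L$, and $k=L$ only if no step is made.
\end{proof}

The second is a version of the familiar encoding of vectors by digits~\cite{Karp72}. For $b\in\NN^r$ define
\[
\varphi_b(a)=\sum_{i=1}^r a_i\prod_{j<i}(b_j+1)\qquad(a\in\NN^r).
\]
The map $\varphi_b$ is additive, it is positive on nonzero vectors, and $\varphi_b(b)=\prod_i(b_i+1)-1$.

\begin{lemma}\label{lem:digits}
Let $\mathcal V$ be a list of nonzero vectors in $\NN^r$ with sum $mb$. Then $\mathcal V$ can be partitioned into $m$ groups with sum $b$ each if and only if items of sizes $\varphi_b(a)$, for $a$ in $\mathcal V$, fit into $m$ bins of capacity $\varphi_b(b)$.
\end{lemma}

\begin{proof}
A partition gives a packing by additivity. Conversely, the sizes sum to $m\varphi_b(b)$, so in a packing every bin is full. Let $a^1,\ldots,a^m$ be the vector sums of the bins. We show by induction on $i$ that they all agree with $b$ in coordinate $i$. Suppose that they agree with $b$ in all earlier coordinates. In the equation $\varphi_b(a^k)=\varphi_b(b)$, cancel these coordinates and divide by $\prod_{j<i}(b_j+1)$. This gives $a^k_i\equiv b_i\pmod{b_i+1}$. As $a^k_i\ge0$, we get $a^k_i\ge b_i$. Since $\sum_k a^k_i=mb_i$, equality holds for every $k$.
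\end{proof}

\section{Doubly Exponential Lower Bound for Parameter \boldmath{$d$}}

This section proves \Cref{thm:main,thm:exponent} in five steps. We first fix the source problem. We then build an integer program from two gadgets: the lookup gadget selects a triple, and the output gadget converts its elements into powers of two. Next, the packing gadget turns the program into items. The last step combines these parts and chooses the parameters.

\subsection{Sparse 3-Dimensional Matching}

We reduce from the following problem.

\problembox{\sdm}
{A power of two $N\ge2$ and a set $\mathcal T\subseteq\{0,\ldots,N-1\}^3$ with $1\le|\mathcal T|\le3N$.}
{Does $\mathcal T$ contain a \emph{perfect matching}, that is, $N$ triples such that in each of the three coordinates every value occurs exactly once?}

The next lemma is standard. We include a proof because the textbook reduction~\cite{GJ79} needs a known modification to have linear size.

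\begin{lemma}\label{lem:3dm}
Assuming ETH, there is an $\varepsilon>0$ such that \sdm\ cannot be solved in $O(2^{\varepsilon N})$ time.
\end{lemma}

\begin{proof}
Take a 3-CNF formula with $k$ clauses and $\omega\le3k$ occurrences of literals. We create elements in three classes, one class per coordinate.

For the $i$th occurrence of a variable $x$, create an element $a_{x,i}$ in the first class, an element $b_{x,i}$ in the second class, and two \emph{tips} $t_{x,i},f_{x,i}$ in the third class. Add the triples $(a_{x,i},b_{x,i},t_{x,i})$ and $(a_{x,i+1},b_{x,i},f_{x,i})$, where the occurrences of $x$ are indexed cyclically. Disjoint triples that cover all $a_{x,i}$ and $b_{x,i}$ are either all of the first kind or all of the second kind. The second option leaves the tips $t_{x,i}$ free, and we read it as setting $x$ to true.

For each clause $C$, create elements $a_C$ and $b_C$ in the first two classes. If $C$ contains the $i$th occurrence of $x$, add $(a_C,b_C,t_{x,i})$ if this occurrence is positive, and $(a_C,b_C,f_{x,i})$ otherwise. The formula is now satisfiable if and only if some set of disjoint triples covers all elements that are not tips.

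Take three copies of this system, with the classes rotated cyclically from one copy to the next. The three copies of a tip lie in different classes, and we add them as a triple. If the formula is satisfiable, we use the same disjoint triples in all copies and cover the remaining tips by the new triples. Conversely, a perfect matching covers all non-tips of one copy by triples of that copy, so the formula is satisfiable.

Each class has $4\omega+2k$ elements, and there are $11\omega$ triples. Add disjoint triples on new elements until the class size $N$ is a power of two. Then $|\mathcal T|\le3N$ and $N=O(k)$, and the lemma follows from \Cref{thm:eth}.
\end{proof}

For the construction, fix an instance $(N,\mathcal T)$ and let $\nu=\lg N$. There are two parameters. The first is a power of two $D$ such that
\begin{equation}\label{eq:L}
L:=N/D\ \ge\ 3\nu^2 .
\end{equation}
We write $\lambda=\lg L$. The second is a number $G\in\{1,D\}$. We use $G=1$ for unary sizes and $G=D$ for binary sizes.

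\subsection{Lookup Gadget}

We describe integer programs in a form that makes the bit length of each constraint explicit.

\begin{definition}\label{def:program}
A \emph{form} is an affine function whose coefficients and constant term lie in $\NN$. A \emph{constraint} is a condition $f=f'\le R$, where the \emph{range} $R$ is a positive integer and $f,f'$ are forms with constant terms at most $R$. We abbreviate $f=f\le R$ by $f\le R$. A \emph{program} is a nonempty finite list of constraints over variables with values in $\NN$, in which every variable has a positive coefficient somewhere. Its \emph{length} is the sum of $\lg(R+1)$ over all constraints.
\end{definition}

\paragraph{Selectors and choices.}

A \emph{selector} with $k$ positions consists of variables $z_0,\ldots,z_{k-1}$ and the constraint $z_0+\cdots+z_{k-1}=1\le1$. It \emph{selects} the position $i$ with $z_i=1$. A \emph{bit} is a selector with two positions, and its value is $z_1$.

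Given a selector $z$ with $k$ positions, forms $f_0,\ldots,f_{k-1}$, and a positive integer $U$, we write
\[
x=\pick_U(z;\,f_0,\ldots,f_{k-1})
\]
for the $2k$ constraints
\[
x+u_i=f_i+u'_i\le U\qquad\text{and}\qquad u_i+u'_i+Uz_i\le U\qquad(0\le i<k),
\]
where $x$ and all $u_i,u'_i$ are new variables.

\begin{lemma}\label{lem:choice}
Assign values to the old variables so that $z$ selects $j$ and $f_i\le U$ for all $i$. Then the assignment extends to a solution of these constraints, and every such extension has $x=f_j$.
\end{lemma}

\begin{proof}
Since $z_j=1$, every solution has $u_j=u'_j=0$ and hence $x=f_j$. For existence, put $x=f_j$, $u_i=\max\{f_i-x,0\}$ and $u'_i=\max\{x-f_i,0\}$. Then $x+u_i=f_i+u'_i=\max\{x,f_i\}\le U$. Moreover, $u_i+u'_i=|x-f_i|$ is at most $U$, and it is zero for $i=j$.
\end{proof}

\paragraph{Selecting a page.}

Let $w=3\nu$. The \emph{record} of a triple $(a_0,a_1,a_2)$ is the number $a_0+Na_1+N^2a_2<2^w$. Let $\kappa$ be the largest integer with $2^\kappa w\le L$; by~\eqref{eq:L} we have $\kappa\ge0$. Put $U_j=2^{2^jw}$ for $0\le j\le\kappa$, so that $U_{j+1}=U_j^2$ and $U_\kappa\le2^L$. A \emph{page} is a number below $U_\kappa$ all of whose $2^\kappa$ digits in base $2^w$ are records of triples in $\mathcal T$.

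Since $2^\kappa>L/(6\nu)$, a total of $18\nu D$ pages has room for more than $3N$ records. Repeating records as necessary, we fix $18\nu D$ pages that together contain the record of every triple in $\mathcal T$. We arrange them in a table $(P_{i,j})$ with $18\nu D/G$ rows and $G$ columns. The program has a selector $r$ for the row, a selector $c$ for the column, and the choice
\[
t_\kappa=\pick_{U_\kappa}\Big(c;\ \sum_iP_{i,0}\,r_i,\ \ldots,\ \sum_iP_{i,G-1}\,r_i\Big).
\]
Note that a row of the table costs one variable and adds nothing to the length of the program.

\paragraph{Selecting a record.}

We now halve the page $\kappa$ times. For $j=\kappa-1,\ldots,0$, we add variables $\ell_j,h_j$, a new bit $\beta_j$, and the constraints
\[
\ell_j\le U_j-1,\qquad t_{j+1}=\ell_j+U_jh_j\le U_{j+1},\qquad t_j=\pick_{U_j}(\beta_j;\ \ell_j,\ h_j).
\]
This completes the lookup gadget.

\begin{lemma}\label{lem:lookup}
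The values of $t_0$ in the solutions of the lookup gadget are exactly the records of the triples in $\mathcal T$.
\end{lemma}

\begin{proof}
If $r$ selects row $i$, then the forms in the first choice evaluate to the pages in row $i$, all of which are below $U_\kappa$. By \Cref{lem:choice}, the possible values of $t_\kappa$ are exactly the pages in the table.

Suppose that $t_{j+1}<U_{j+1}$. Then the first two constraints for $j$ have a unique solution, in which $\ell_j$ and $h_j$ consist of the lower and the upper $2^j$ digits of $t_{j+1}$. Both are below $U_j$. By \Cref{lem:choice}, the possible values of $t_j$ are exactly these two halves. By induction, the possible values of $t_0$ are exactly the digits of the selected page.
\end{proof}

\subsection{Output Gadget}

Every $a\in\{0,\ldots,N-1\}$ can be written uniquely as $a=Lq+o$, with a \emph{block} $q\in\{0,\ldots,D-1\}$ and an \emph{offset} $o\in\{0,\ldots,L-1\}$. Let $(a_0,a_1,a_2)$ be a triple with $a_\alpha=Lq_\alpha+o_\alpha$. Its \emph{signature} is the vector $(y_{\alpha,q})$, indexed by $\alpha\in\{0,1,2\}$ and $q\in\{0,\ldots,D-1\}$, with
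\[
y_{\alpha,q}=\begin{cases}2^{o_\alpha}&\text{if }q=q_\alpha,\\0&\text{otherwise.}\end{cases}
\]
The output gadget computes the signature from the record $t_0$.

\paragraph{Decoding.}

For each $\alpha\in\{0,1,2\}$ we add a selector $(s_{\alpha,q})_q$ with $D$ positions, and bits $\zeta_{\alpha,0},\ldots,\zeta_{\alpha,\lambda-1}$ with values $z_{\alpha,0},\ldots,z_{\alpha,\lambda-1}$. Let $q_\alpha$ and $o_\alpha$ stand for the forms $\sum_q q\,s_{\alpha,q}$ and $\sum_j2^jz_{\alpha,j}$. We add the constraint
\begin{equation}\label{eq:decode}
t_0=\sum_{\alpha=0}^2N^\alpha(Lq_\alpha+o_\alpha)\le N^3 .
\end{equation}

\paragraph{Shifting.}

Next we multiply each of the numbers $1$, $q_\alpha$ and $q_\alpha^2$ by $2^{o_\alpha}$. For $\alpha,k\in\{0,1,2\}$, let $p_{\alpha,k,0}$ stand for the form $\sum_q q^k s_{\alpha,q}$, whose value is $q_\alpha^k$. For $j=0,\ldots,\lambda-1$, put $V_j=D^2\cdot2^{2^{j+1}}$ and add
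\begin{equation}\label{eq:shift}
p_{\alpha,k,j+1}=\pick_{V_j}\big(\zeta_{\alpha,j};\ \ p_{\alpha,k,j},\ \ 2^{2^j}p_{\alpha,k,j}\big).
\end{equation}

\paragraph{Moments.}

Finally, we add $3D$ \emph{output variables} $y_{\alpha,q}$ and the nine constraints
\begin{equation}\label{eq:moments}
\sum_{q=0}^{D-1}q^k\,y_{\alpha,q}=p_{\alpha,k,\lambda}\le D^2\cdot 2^L\qquad(\alpha,k\in\{0,1,2\}).
\end{equation}
Let $\Pi$ be the program that consists of the lookup gadget and the output gadget.

\begin{lemma}\label{lem:output}
The vectors $(y_{\alpha,q})$ that occur in solutions of $\Pi$ are exactly the signatures of the triples in $\mathcal T$.
\end{lemma}

\begin{proof}
Fix a solution of the lookup gadget in which $t_0$ is the record of $(a_0,a_1,a_2)$. By \Cref{lem:lookup}, it suffices to show that this solution extends to $\Pi$, and that in every extension the output is the signature of this triple.

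As the selector and the bits for coordinate $\alpha$ vary, $Lq_\alpha+o_\alpha$ takes each value in $\{0,\ldots,N-1\}$ exactly once. By uniqueness of the expansion in base $N$, constraint~\eqref{eq:decode} has exactly one solution. In it, $q_\alpha$ and $o_\alpha$ are the block and the offset of $a_\alpha$.

We claim that the constraints~\eqref{eq:shift} can be satisfied, and that they force
\[
p_{\alpha,k,j}=q_\alpha^k\cdot2^{\,o_\alpha\bmod 2^j}\qquad(0\le j\le\lambda).
\]
This holds for $j=0$. If it holds for some $j<\lambda$, then $p_{\alpha,k,j}\le D^2\cdot 2^{2^j}$, so both forms in~\eqref{eq:shift} are at most $V_j$. \Cref{lem:choice} applies and gives $p_{\alpha,k,j+1}=2^{2^jz_{\alpha,j}}\cdot p_{\alpha,k,j}$, which is the claim for $j+1$. In particular, $p_{\alpha,k,\lambda}=q_\alpha^k\cdot2^{o_\alpha}\le D^2\cdot 2^L$.

Hence the signature satisfies~\eqref{eq:moments}. Conversely, every solution of~\eqref{eq:moments} has
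\[
\sum_q(q-q_\alpha)^2\,y_{\alpha,q}=p_{\alpha,2,\lambda}-2q_\alpha\,p_{\alpha,1,\lambda}+q_\alpha^2\,p_{\alpha,0,\lambda}=0 .
\]
All terms on the left are nonnegative, so $y_{\alpha,q}=0$ for $q\ne q_\alpha$. The constraint for $k=0$ then gives $y_{\alpha,q_\alpha}=2^{o_\alpha}$.
\end{proof}

\subsection{Packing Gadget}

We now turn an arbitrary program into items, with one item size per variable and one bin per solution. Only the totals of the output variables are prescribed. For the other variables we supply more items than can be needed, and one extra bin takes whatever is left. The point of the next lemma is that $\lg B$ is governed by the length of the program. It does not pay for the largest range once per variable or once per constraint.

\begin{lemma}\label{lem:packing}
Suppose that we are given a program with $v$ variables, $k$ constraints, largest range $R$ and length $\Lambda$, together with a set $O$ of output variables, a target $\tau\in\NN^O$, and an integer $M\ge1$. Put $v'=v+k+1$. In polynomial time we can compute an instance of \bp, described by sizes and multiplicities in binary, with the following properties.
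\begin{itemize}
\item[(i)] It is a yes-instance if and only if the program has $M$ solutions, not necessarily distinct, whose restrictions to $O$ sum to $\tau$.
\item[(ii)] It has $m\le M+1$ bins, and its item sizes sum to $mB$.
\item[(iii)] It satisfies $d\le v'+2$, $\;n=O(v'^2MR)$, and $\lg B=O(\Lambda+k\lg(v'M))$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace the $i$th constraint $f=f'\le R_i$ by the equations $f+\sigma_i=R_i$ and $f'+\sigma_i=R_i$, with a new variable $\sigma_i$, and move the constant terms to the right. Add one more variable $\bar y$ and, as the first equation of the system,
\[
\bar y+\sum_{y\in O}y=vR .
\]
In a solution of the program every variable is at most $R$. So the solutions of the program correspond bijectively to the solutions of the new system over $\NN$. We declare $\bar y$ an output variable with target $MvR-\sum_{y\in O}\tau_y$. Any $M$ solutions that meet the old targets meet this one as well.

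Write the system as $Ax=b$. It has $2k+1$ rows and $v'$ columns $A_j$. All entries of $A$ and $b$ are nonnegative, and no column is zero. Every solution satisfies
\[
x_j\le X_j:=\min\{\lfloor b_i/A_{ij}\rfloor : A_{ij}>0\}\le vR .
\]
Let $\mu_j$ be the target of $x_j$ if $x_j$ is an output variable, and let $\mu_j=MX_j$ otherwise. Put
\[
e=A\mu-Mb .
\]
If the desired $M$ solutions exist, then their sum is at most $\mu$ in every coordinate, with equality at the output variables. This implies
\begin{equation}\label{eq:check}
0\le\mu_j\le MX_j\ \text{ for all } j,\qquad\text{and}\qquad e\ge0 .
\end{equation}
So if~\eqref{eq:check} fails, we output a fixed no-instance: three items of size $2$ and two bins of capacity $3$. Assume from now on that~\eqref{eq:check} holds. By the choice of the target of $\bar y$, we have $e_1=0$.

Let $\mathcal V$ be the following list of nonzero vectors in $\NN^{2k+2}$:
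\begin{itemize}
\item $\mu_j$ copies of $(A_j,0)$, labeled $j$, for each column $j$;
\item $M$ copies of the \emph{solution marker} $(e,1)$;
\item one copy of the \emph{leftover marker} $(b,1)$.
\end{itemize}
These vectors sum to $(A\mu+Me+b,\,M+1)=(M+1)\,b^*$, where $b^*=(b+e,1)$. We output the items of sizes $\varphi_{b^*}(a)$ for $a$ in $\mathcal V$, with $M+1$ bins of capacity $B=\varphi_{b^*}(b^*)$. Property~(ii) follows from additivity.

By \Cref{lem:digits}, this is a yes-instance if and only if $\mathcal V$ can be partitioned into $M+1$ groups with sum $b^*$. Consider such a partition. By the last coordinate, every group contains exactly one marker. In a group with a solution marker, the remaining vectors sum to $(b,0)$, so counting their labels gives a solution of $Ax=b$. In the group with the leftover marker, the remaining vectors sum to $(e,0)$. Every output column has a $1$ in the first row, and $e_1=0$, so this group contains no output column. Hence the $M$ solutions meet all targets.

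Conversely, let $x^1,\ldots,x^M$ be solutions that meet the targets. For each $x^i$, form a group from one solution marker and $x^i_j$ vectors with label $j$, for all $j$. This is possible because $\sum_ix^i\le\mu$. Each of these $M$ groups has sum $b^*$, and therefore so do the remaining vectors. This proves~(i).

For~(iii), the list $\mathcal V$ contains at most $v'+2$ different vectors, and it has at most $M+1+v'MvR$ entries. By~\eqref{eq:check} and the definition of $X_j$, we have $A_{ij}\mu_j\le Mb_i$ for all $i$ and $j$. Thus $b_i+e_i\le(A\mu)_i\le v'Mb_i$, and
\[
B+1=2\prod_{i=1}^{2k+1}(b_i+e_i+1)\ \le\ 2\,(v'M)^{2k+1}\,(vR+1)\prod_{i=1}^k(R_i+1)^2 .
\]
Taking logarithms and using $\lg R\le\Lambda$ gives the bound on $\lg B$.
\end{proof}

\subsection{Correctness}

We apply \Cref{lem:packing} to the program $\Pi$, with $M=N$ and with the target $2^L-1$ for each of the $3D$ output variables. Call the resulting instance $I(D,G)$. \Cref{tab:program} lists what each part of $\Pi$ costs. The next two lemmas show that the instance is equivalent to $(N,\mathcal T)$ and that it is small.

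\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Part & Variables & Constraints & Ranges at most & Length\\
\midrule
Selecting a page & $O(\nu D/G+G)$ & $O(G)$ & $2^L$ & $O(GL)$\\
Selecting a record & $O(\kappa)$ & $O(\kappa)$ & $2^L$ & $\sum_{j<\kappa}O(2^jw)=O(L)$\\
Decoding & $O(D+\lambda)$ & $O(\lambda)$ & $N^3$ & $O(\nu)$\\
Shifting & $O(\lambda)$ & $O(\lambda)$ & $D^2\cdot2^L$ & $\sum_{j<\lambda}O(2^j+\nu)=O(L+\nu^2)$\\
Moments & $3D$ & $9$ & $D^2\cdot2^L$ & $O(L+\nu)$\\
\bottomrule
\end{tabular}
\caption{The parts of the program $\Pi$. Recall that $\kappa,\lambda\le\nu=\lg N$ and that $L=N/D\ge3\nu^2$.}
\label{tab:program}
\end{table}

\begin{lemma}\label{lem:correct}
$I(D,G)$ is a yes-instance if and only if $\mathcal T$ contains a perfect matching.
\end{lemma}

\begin{proof}
By \Cref{lem:output,lem:packing}, $I(D,G)$ is a yes-instance if and only if there are $N$ triples in $\mathcal T$, not necessarily distinct, whose signatures sum to $2^L-1$ in every entry.

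In a perfect matching, every pair of a block and an offset occurs once in each coordinate. So every entry of the sum of the signatures is $2^0+\cdots+2^{L-1}=2^L-1$.

Conversely, take $N$ triples whose signatures have the required sum, and fix a coordinate $\alpha$. Each triple contributes one power of two to one of the $D$ entries $(\alpha,q)$. By \Cref{lem:powers}, each entry receives at least $L$ powers. There are $N=DL$ powers in total, so each entry receives exactly $L$. By \Cref{lem:powers} again, every offset occurs exactly once in every block. Thus every value occurs exactly once in coordinate $\alpha$, and the triples form a perfect matching.
\end{proof}

\begin{lemma}\label{lem:size}
The instance $I(D,G)$ satisfies
\[
d=O\Big(D+\frac DG\lg N\Big),\qquad n\le 2^{O(N/D)},\qquad B\le 2^{O(GN/D)},
\]
with absolute implied constants. It can be written down in $2^{O(N/D)}$ time as an instance of \bp, and for $G=1$ also as an instance of \ubp.
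\end{lemma}

\begin{proof}
By \Cref{tab:program}, inequality~\eqref{eq:L} and $G\le D$, the program $\Pi$ has $v=O(D+\nu D/G)$ variables, $k=O(G+\nu)$ constraints, largest range $R\le2^{O(L)}$, and length $\Lambda=O(GL)$. In particular, $v'=O(D+\nu D/G)$ and $\lg(v'N)=O(\nu)$. \Cref{lem:packing}(iii) now gives the bounds on $d$ and $n$, as well as
\[
\lg B=O\big(GL+(G+\nu)\nu\big)=O(GL).
\]
The sizes and multiplicities are computed in $N^{O(1)}\le2^{O(L)}$ time. Every size is at most $mB\le(N+1)B$ and so has $O(N)$ bits. Hence the items can be listed in $2^{O(L)}$ time. If $G=1$, then the sum $mB$ of all sizes is at most $2^{O(L)}$, so the instance can also be written in unary within this time.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Suppose that \ubp\ can be solved in $2^{2^{o(d)}}\cdot|I|^c$ time, where $c\ge1$. Let $\varepsilon$ be as in \Cref{lem:3dm}. By \Cref{lem:size}, there is an absolute constant $C$ such that $I(D,1)$ can be written in unary in $2^{CN/D}$ time. Fix a power of two $D\ge2cC/\varepsilon$. Then~\eqref{eq:L} holds for all large $N$.

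As $D$ is a constant, $I(D,1)$ has $d=O(\lg N)$, and so $2^{2^{o(d)}}\le2^{N^{o(1)}}$. By \Cref{lem:correct}, we can therefore solve \sdm\ in $2^{N^{o(1)}}\cdot2^{\varepsilon N/2}$ time. This contradicts \Cref{lem:3dm}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:exponent}]
For~(a), let $D$ be the power of two with $\lg N\le D<2\lg N$. Then~\eqref{eq:L} holds for large $N$. The instance $I=I(D,D)$ has $d=O(\lg N)$, and it can be written down in $2^{O(N/\lg N)}$ time. Hence $2^{2^{o(d)}}\cdot|I|^{o(d)}\le2^{o(N)}$.

For~(b), consider a running time of $2^{O(d^c)}\cdot|I|^{o(d/\lg d)}$ with $c\ge1$. Let $D$ be the power of two with $N^{1/(2c)}\le D<2N^{1/(2c)}$. Again~\eqref{eq:L} holds for large $N$. The instance $I=I(D,1)$ has $d=O(D\lg N)$, so $d^c=o(N)$ and $d/\lg d=O(D)$. It can be written in unary in $2^{O(N/D)}$ time, so the running time on it is $2^{o(N)}$.

In both cases \Cref{lem:correct} yields a $2^{o(N)}$-time algorithm for \sdm, which contradicts \Cref{lem:3dm}.
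\end{proof}

\section{Optimal Kernels for Parameter \boldmath{$d$}}\label{sec:kernel}

It remains to prove \Cref{thm:kernel}. The upper bounds follow the approach of Etscheid et al.~\cite{EKMR17}: either there are so many items that a fixed-parameter algorithm runs in polynomial time, or there are so few that coefficient reduction makes the instance short. We need the following three results.

\begin{theorem}[\cite{GR20}]\label{thm:gr}
Given $d$ item sizes with their multiplicities and a capacity, all of them positive integers at most $\Delta$, where $\Delta\ge4$, the minimum number of bins can be computed in $(\lg\Delta)^{2^{O(d)}}$ time.
\end{theorem}

\begin{theorem}[\cite{FT87}]\label{thm:ft}
Given $a\in\mathbb Q^r$ and a positive integer $H$, one can compute in polynomial time a vector $\bar a\in\mathbb Z^r$ with $\|\bar a\|_\infty\le2^{4r^3}H^{r(r+2)}$ such that $\sign(a\cdot x)=\sign(\bar a\cdot x)$ for all $x\in\mathbb Z^r$ with $\|x\|_1\le H-1$.
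\end{theorem}

\begin{theorem}[\cite{ES06}]\label{thm:es}
\bp\ in the high-multiplicity encoding belongs to NP.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:kernel}]
We start with the upper bounds, and treat both problems at once. We may assume that $n\ge4$ and that no size exceeds $B$. Apply \Cref{thm:ft} with $H=n+2$ to the vector that consists of the $d$ different sizes and the capacity. The new numbers are positive, and a set of at most $n$ items fits into a bin after the change if and only if it did before. So we get an equivalent instance $J$ with at most $d$ sizes. All its numbers, including $n$, are bounded by some $\Delta$ with $\lg\Delta=O(d^3\lg n)$.

\Cref{thm:gr} solves $J$ in $(\lg\Delta)^K$ time, where $K=2^{O(d)}$. We have $K\lg\lg\Delta\le K^2+(\lg\lg\Delta)^2$ and
\[
(\lg\lg\Delta)^2=O\big(\lg^2d+(\lg\lg n)^2\big)\le\lg n+O(d).
\]
Hence this time is $O(2^{2^{\gamma d}}\cdot n)$ for some integer constant $\gamma$. If $\lg n\ge2^{\gamma d}$, the bound is polynomial. We then solve $J$ and output a fixed yes-instance or no-instance with one item size.

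Otherwise $\lg n<2^{\gamma d}$, and so $\lg\Delta\le2^{O(d)}$. Written out in binary or in unary, $J$ has length $2^{2^{O(d)}}$. We output the shorter of $J$ and the original instance; their lengths can be compared before $J$ is written out. This is a proper kernel. Moreover, in the high-multiplicity encoding $J$ has length $O(d\lg\Delta)\le2^{O(d)}$. By \Cref{thm:es} and the NP-completeness of \bp\ and \ubp~\cite{GJ79}, this encoding can be reduced to either problem in polynomial time. The result has length $2^{O(d)}$, which gives the second kernel.

For the lower bounds, note that a unary instance can be converted to binary without changing $d$. So a kernel or Turing kernel for either problem can be used to solve \ubp.

Suppose that there is a kernel or Turing kernel of size $f(d)=2^{o(d)}$. An instance of length $f(d)$ has at most $f(d)$ items and bins. Trying all assignments solves it in $2^{O(f(d)\lg f(d))}\le2^{2^{o(d)}}$ time. Solving the output of the kernel, or each of the polynomially many oracle queries, in this way contradicts \Cref{thm:main}.

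Finally, suppose that there is a proper kernel of size $f(d)=2^{2^{o(d)}}$. Its output has at most $f(d)$ items and at most $d$ sizes. The dynamic program over sub-multisets solves it in $f(d)^{O(d)}\le2^{2^{o(d)}}$ time, which again contradicts \Cref{thm:main}.
\end{proof}

\end{document}
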